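\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\newtheorem*{introexample}{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
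\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}

\title{Étale extensions of torsors from affine open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal scheme of characteristic $p>0$ and $X^\circ\subseteq X$ an affine open set. We ask which torsors over $X^\circ$ extend to a finite cover of $X$ that is étale over $X^\circ$. Bassan showed that unipotent torsors on curves do. We prove the same for every flat group scheme of finite type in dimension one, and for every finite flat group scheme in all dimensions. Over an algebraically closed field, an algebraic group has this property for all smooth affine $X^\circ$ if and only if it contains no nontrivial torus. As an application, we answer a question of Biswas, Kumar and Parameswaran: their quotient $\pi^n(X^\circ)$ of Nori's fundamental group scheme is the whole group when $X^\circ$ is affine, but not in general.
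\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout this introduction, $X$ is a separated normal integral Noetherian scheme of characteristic $p>0$, $X^\circ\subseteq X$ is a nonempty open set, and $G$ is a flat group scheme of finite type over $X$. A $G$-torsor over $X^\circ$ is said to \emph{étale extend} to $X$ if its pullback to some finite normal cover of $X$, étale over $X^\circ$, extends to the whole cover.

\begin{question}
For which $G$ and which $X^\circ\subseteq X$ does every $G$-torsor over $X^\circ$ étale extend?
\end{question}

For finite group schemes over an algebraically closed field, the question goes back to Biswas, Kumar and Parameswaran. They constructed a quotient $\pi^n(X^\circ)$ of the Nori fundamental group scheme $\pi^N(X^\circ)$ which classifies the torsors that étale extend, and they asked whether the kernel is trivial (\cite[Remark 4.4]{BKP22}; see also the introduction of \cite{BKP23}). An infinitesimal torsor is killed by a power of Frobenius, but Frobenius is not an allowed cover. One has to imitate it by wild ramification along the boundary.

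\begin{introexample}
Consider the $\alpha_p$-torsor $T^p=t$ over $\bA^1\subseteq\bP^1$. It stays nontrivial on every finite étale cover of $\bA^1$. On the cover $y^p-y=t^{2p+1}$, however, we have
\[
t=(y/t^2)^p-y/t^{2p},
\]
and $y/t^{2p}$ vanishes above $\infty$. Thus $y/t^2$ is an approximate point of the torsor, and the substitution $T\mapsto T+y/t^2$ extends the torsor above $\infty$.
\end{introexample}

The best previous results that we know of are due to Bassan \cite[Theorems A and B]{Bas}. They give a positive answer for unipotent groups defined over a field, when $X$ is either the spectrum of a discrete valuation ring with perfect residue field or a curve over an algebraically closed field. The proof is by dévissage to $\alpha_p$ and $\Ga$. Our first result removes the hypotheses on the group and on the fields.

\begin{thmA}[Theorem \ref{dimone}]
Suppose that $\dim X=1$ and that $X^\circ$ is affine. Then for every flat $X$-group scheme $G$ of finite type, every $G$-torsor over $X^\circ$ étale extends to $X$.
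\end{thmA}

For curves over a field and for discrete valuation rings, $X^\circ$ is automatically affine as soon as $X^\circ\ne X$. Our second result holds in every dimension, with no assumption on the boundary or on the singularities of the normal scheme $X$.

\begin{thmB}[Theorem \ref{finite}]
Suppose that $X^\circ$ is affine. Then for every finite flat $X$-group scheme $G$, every $G$-torsor over $X^\circ$ étale extends to $X$.
\end{thmB}

One would like a common generalization, for all groups in all dimensions. This is false, even for $X=\bA^4$ (Example \ref{smoothexample}). We determine exactly the algebraic groups for which it is true.

\begin{thmC}[Theorem \ref{classification}]
Let $G$ be a group scheme of finite type over an algebraically closed field $F$ of characteristic $p>0$. The following are equivalent.
\begin{enumerate}
\item $G$ has no subgroup isomorphic to $\Gm$.
\item For every normal variety $X/F$ and every nonempty smooth affine open set $X^\circ\subseteq X$, every $G$-torsor over $X^\circ$ étale extends to $X$.
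\end{enumerate}
If $G$ is affine, the word ``smooth'' may be omitted.
\end{thmC}

For connected unipotent groups, the covers of \cite{Bas} are towers of Artin--Schreier extensions. We show that a single elementary abelian $p$-extension is enough, in any dimension and for all connected affine groups without tori (Proposition \ref{abelian}). On curves this holds for every connected affine group, with a degree that depends only on the group (Proposition \ref{explicit}).

Finally, we answer the question of Biswas, Kumar and Parameswaran. It was known from \cite[Theorem C]{Bas} that for curves the map below induces an isomorphism on maximal pro-unipotent quotients.

\begin{thmD}[Theorem \ref{nori}]
Let $X$ be a normal variety over an algebraically closed field of characteristic $p>0$. If $X^\circ$ is affine, or if $X$ is a curve, then
\[
\pi^N(X^\circ)\twoheadrightarrow\pi^n(X^\circ)
\]
is an isomorphism. For $E\times\bA^1\subseteq E\times\bP^1$, with $E$ a supersingular elliptic curve, it is not an isomorphism, even on maximal pro-unipotent quotients.
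\end{thmD}

The proof of Theorem B has three ingredients. First, every cover of a henselian neighbourhood of a boundary point is dominated by a global cover, so that the problem is local. Second, a finite torsor extends as soon as it has a sufficiently good approximate point. Third, such points are found by perturbing the equations of the torsor into a finite étale system.

For curves, statements of the first kind go back to Harbater \cite{Har} and Katz--Gabber \cite{Kat}. Our proof uses the device of adding large $p$-th powers to make an étale map finite, as in \cite{Ked} and \cite[\S5.2]{Ach}. The use of Artin--Schreier extensions of large conductor to approximate $p$-th roots is taken from \cite[\S2]{Bas}.

\subsection*{Organization of the paper}
\begin{itemize}
\item Section \ref{s1} fixes the terminology, proves two gluing lemmas, and shows that local covers can be globalized.
\item Section \ref{s2} solves the problem over henselian local rings. It contains the main estimate.
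\item Section \ref{s3} proves Theorem A and gives explicit covers of curves.
\item Section \ref{s4} proves Theorems B and C and gives the counterexamples.
\item Section \ref{s5} deduces Theorem D.
\end{itemize}

\section*{Notation and conventions}

All rings and schemes are over $\mathbb{F}_p$, and $F$ is an algebraically closed field. Varieties are separated and integral. Group schemes are flat and of finite type over the base. An algebraic group is a group scheme over $F$; it need not be smooth, affine or connected. Torsors are right torsors in the fppf topology. The stack $BG$ of $G$-torsors is algebraic and of finite presentation over a Noetherian base (see \cite[Tag 06FI]{Stacks}), so torsors and their isomorphisms can be spread out along limits. The maximal ideal of a local ring $S$ is written $\fm_S$.

\section{Preliminaries and auxiliary results}\label{s1}

\subsection{Covers and gluing}

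\begin{definition}
A \emph{pair} $(X,X^\circ)$ consists of a separated normal integral Noetherian scheme $X$ and a nonempty open set $X^\circ$. Its \emph{boundary} is $X\setminus X^\circ$. For an $X$-scheme $T$ we put $T^\circ=T\times_XX^\circ$.

A \emph{cover} is a finite surjective morphism $Y\to X$, étale over $X^\circ$, with $Y$ normal and integral. A torsor $P$ over $X^\circ$ \emph{extends to} an $X$-scheme $T$ if its pullback to $T^\circ$ is the restriction of a torsor over $T$. It \emph{étale extends} if it extends to some cover.
\end{definition}

This is the notion of \cite[\S1.2]{Bas} and \cite[Definition 3.2]{BKP22}. The normalization of $X$ in a finite separable extension is finite, so covers correspond to connected finite étale $X^\circ$-schemes. A cover of a cover is a cover, and finitely many covers are always dominated by a single one.

If $X^\circ=\Spec A$ is affine and $T=\Spec C$ is an affine $X$-scheme, then $T^\circ$ is closed in $X^\circ\times T$, because $X$ is separated. Thus $T^\circ=\Spec C^\circ$ for a quotient $C^\circ$ of $A\otimes C$. Any ideal $J\subseteq C$ with $V(J)=T\setminus T^\circ$ generates the unit ideal of $C^\circ$. It follows that
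\begin{equation}\label{span}
\text{$C^\circ$ is generated as an $A$-module by the image of $J$.}
\end{equation}

We will also use the following fact. If $T$ is normal Noetherian and $Z\to T$ is finite, then a section over a dense open set extends uniquely to $T$. Indeed, its closure is finite and birational over $T$.

\begin{lemma}\label{glueone}
Let $(X,X^\circ)$ be a pair with $\dim X=1$, let $G$ be an $X$-group scheme, and let $P$ be a $G$-torsor over $X^\circ$. If $P$ extends to $\Spec\cO^h_{X,x}$ for every boundary point $x$, then it extends to $X$.
\end{lemma}
\begin{proof}
The boundary is a finite set of closed points. By spreading out, $P$ extends to an étale $X$-scheme $W$ which has exactly one point over each boundary point, with the same residue field. The scheme $W\times_XW$ is the union of two open sets, the diagonal and $(W\times_XW)^\circ$. The identity on the first and the canonical descent datum of $P$ on the second agree on their intersection. We obtain a descent datum for the étale covering $W\sqcup X^\circ\to X$.
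\end{proof}

Let $1\to N\to G\to H\to1$ be an exact sequence of $X$-group schemes with $N$ finite, and let $Q$ be an $H$-torsor over $X$. A \emph{lifting} of $Q$ over an $X$-scheme $T$ is a $G$-torsor $P$ over $T$ together with an isomorphism $P/N\cong Q_T$. When $H=1$, a lifting is just a $G$-torsor.

\begin{lemma}\label{gluefinite}
Let $P$ be a lifting of $Q$ over $X^\circ$. Suppose that for each boundary point $x$ there is a cover $Y_x$ such that $P$ extends, as a lifting, to $Y_x\times_X\Spec\cO^{sh}_{X,x}$. Then there are finitely many points $x_i$ such that $P$ extends to every cover dominating all the $Y_{x_i}$.
\end{lemma}
\begin{proof}
The lifting extends to $Y_x\times_XW_x$ for some affine étale neighbourhood $W_x$ of $x$. The images of finitely many $W_{x_i}$ cover the boundary. If $Y$ dominates the $Y_{x_i}$, the lifting therefore extends étale locally on $Y$.

The sheaf of isomorphisms between two liftings is fppf locally isomorphic to $N$, so it is a finite scheme over the base. Schemes étale over $Y$ are normal. Hence the canonical descent datum over $Y^\circ$ extends uniquely to the local extensions, and the cocycle condition holds by uniqueness.
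\end{proof}

\subsection{Local pairs and polynomial systems}

A \emph{local pair} is a pair $(\Spec R,\Spec R^\circ)$ in which $R$ is a henselian local ring, the open set is affine, and the boundary is nonempty. We fix an ideal $I\subseteq\fm_R$ defining the boundary. A cover of a local pair is the spectrum of a henselian local ring $S$, and we call $S$ a cover of $R$.

If $(X,X^\circ)$ is a pair with $X^\circ$ affine, the henselization or strict henselization $R$ of $X$ at a boundary point gives a local pair. For a cover $Y\to X$, the connected components of $Y_R=Y\times_X\Spec R$ are covers of $R$.

A \emph{valued field over $R$} is a field containing $R$, with a nonarchimedean real absolute value which is at most $1$ on $R$. For such a field we put
\[
\rho=\Bigl(\max_{t\in I}|t|\Bigr)^{-1}\geq1 .
\]

\begin{lemma}\label{growth}
Let $(\Spec R,\Spec R^\circ)$ be a local pair and $S$ a cover of $R$.
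\begin{enumerate}
\item For $a\in R^\circ$ there is an integer $c\geq1$ with $I^ca\subseteq R$. In particular, $|a|\leq\rho^c$ in every valued field over $R$.
\item Some height one prime of $S$ contains $I$.
\item Let $a\in S^\circ$. If $|a|\leq\rho^{-1}$ for the absolute values attached to all height one primes of $S$, then $a\in\fm_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $R^\circ\subseteq R[1/t]$ for each nonzero $t\in I$. If (2) failed, normality would give $S^\circ=S$, contradicting $IS^\circ=S^\circ$. In (3), normality gives $a\in S$, and $a$ lies in the prime provided by (2).
\end{proof}

\begin{lemma}\label{monic}
Let $C$ be a ring and $g_1,\dots,g_r\in C[y_1,\dots,y_r]$. Suppose that $g_i$ is the sum of $y_i^{d_i}$, with $d_i\geq1$, and of terms of smaller total degree. Then $C[y]/(g_1,\dots,g_r)$ is a free $C$-module of rank $d_1\cdots d_r$.
\end{lemma}
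\begin{proof}
The leading terms are monic and pairwise coprime, so the $g_i$ form a Gröbner basis. The monomials $y^a$ with all $a_i<d_i$ are therefore a basis of the quotient.
\end{proof}

For an algebraic group $G$, let $G_h$ be the kernel of the $h$-th relative Frobenius. It is a finite normal subgroup, and $G/G_h$ is smooth for large $h$ \cite[Exp.~VII$_A$, 8.3]{SGA3}.

\begin{lemma}\label{root}
Let $A$ be a domain over $F$. Every $G_h$-torsor over $A$ has a point with values in $A^{1/p^h}$.
\end{lemma}
\begin{proof}
Let $\Spec B$ be the torsor. Elements of the augmentation ideal of $\cO(G_h)$ have $p^h$-th power zero. So for $b\in B$, the element $b^{p^h}$ is invariant and lies in $A$. Sending $b$ to the $p^h$-th root of this element defines the point.
\end{proof}

\subsection{Globalizing local covers}

\begin{theorem}\label{globalize}
Let $(X,X^\circ)$ be a pair with $X^\circ=\Spec A$ affine. Let $R$ be the henselization or strict henselization of $X$ at a boundary point. For every cover $S$ of $R$, there are a cover $Y\to X$ and an $R$-morphism $Y_R\to\Spec S$.
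\end{theorem}

In other words, $\pi_1^{\mathrm{et}}(\Spec R^\circ)\to\pi_1^{\mathrm{et}}(X^\circ)$ is injective.

\begin{proof}
Let $\mathcal I\subseteq\cO_X$ be an ideal defining the boundary, and put $I=\mathcal IR$ and $J=IS$.

\emph{Step 1: small generators.} By spreading out, there are an affine étale neighbourhood $\Spec R_0\to X$ and a finite $R_0$-algebra $S_0$, étale over $R_0^\circ$, with $S=S_0\otimes_{R_0}R$. Then $S_0^\circ$ is an étale $A$-algebra. By \eqref{span}, we can choose $b_1,\dots,b_r\in\mathcal IS_0$ which generate $S_0^\circ$ as an $A$-algebra and $\mathcal IS_0$ as an $R_0$-module. The relative Frobenius of an étale algebra is bijective, so the $b_i^p$ also generate $S_0^\circ$ over $A$.

Passing to $S$, we get generators $b_i$ of the $R$-module $J$ and polynomials $\Psi_i$ with coefficients in $A$ such that
\[
b_i=\Psi_i(b_1^p,\dots,b_r^p)\quad\text{in }S^\circ .
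\]

\emph{Step 2: a finite étale algebra.} Choose $c\geq1$ such that $I^c$ multiplies all coefficients of the $\Psi_i$ into $R$, and put $m=c+1$. Let $n$ be a multiple of $p$ with $n>m$ and $n>p\deg\Psi_i$ for all $i$. Let $A'$ be the quotient of $A[y_1,\dots,y_r]$ by the equations
\begin{equation}\label{globalsystem}
y_i=\Psi_i(y_1^p,\dots,y_r^p)+y_i^n\qquad(1\leq i\leq r).
\end{equation}
It is finite free over $A$ by Lemma \ref{monic}. The right-hand sides have zero differential, so it is étale.

\emph{Step 3: a solution near $b$.} Let $t_1,\dots,t_l$ generate the ideal $J^m$. Substitute $y_i=b_i+\sum_kt_k\xi_{ik}$, with unknowns $\xi_{ik}$. Then \eqref{globalsystem} becomes
\[
\sum_kt_k\xi_{ik}=\bigl(\Psi_i(y^p)-\Psi_i(b^p)\bigr)+y_i^n .
\]
We have $y_j^p-b_j^p\in J^{pm}[\xi]$, so the term in parentheses lies in $J^{pm-c}[\xi]$. Since $pm-c\geq m+1$ and $n\geq m+1$, the right-hand side lies in $J^{m+1}[\xi]$. Write it as $\sum_kt_k\Phi_{ik}(\xi)$ with $\Phi_{ik}\in J[\xi]$.

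Modulo $\fm_S$, the system $\xi_{ik}=\Phi_{ik}(\xi)$ reduces to $\xi_{ik}=0$. By Hensel's lemma it has a solution in $S$. Hence \eqref{globalsystem} has a solution with $y_i\equiv b_i\pmod{J^m}$.

\emph{Step 4: conclusion.} As $J^m\subseteq IJ$, Nakayama's lemma shows that these $y_i$ generate $J$ over $R$. They therefore generate $S^\circ=R^\circ J$ over $R^\circ$, and we obtain a surjection $A'\otimes_AR^\circ\to S^\circ$.

Let $Y$ be a cover such that $A'$ splits completely over $Y^\circ$. Over $Y_R^\circ$, the finite morphism $\Spec S\times_RY_R\to Y_R$ is étale and surjective, and its source is a closed subscheme of a split covering. So it has a section over $Y_R^\circ$. This section extends to $Y_R$ by normality.
\end{proof}

\section{Étale extending torsors over local rings}\label{s2}

\subsection{Discrete valuation rings}

In dimension one, the local problem follows from the classical fact that the separable closure of a nontrivially valued field is dense in the algebraic closure.

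\begin{proposition}\label{dvr}
Let $R$ be a henselian discrete valuation ring with fraction field $K$, and let $G$ be an $R$-group scheme. Every $G$-torsor $P$ over $K$ étale extends to $\Spec R$.
\end{proposition}
\begin{proof}
Let $K^s\subseteq\overline K$ be the separable and algebraic closures, and let $\overline R$ be the valuation ring of $\overline K$. We recall why $K^s$ is dense. Given $a\in\overline K$, take a power $q>1$ of $p$ with $a^q\in K^s$. For nonzero $\varepsilon\in R$, a root $b$ of $T^q-\varepsilon T-a^q$ lies in $K^s$, and it satisfies $|b-a|^q=|\varepsilon b|\leq|\varepsilon|\max(1,|a|)$.

Choose a smooth surjection $V\to BG$ with $V$ affine of finite type over $R$. Since $\overline R$ is strictly henselian, the trivial torsor lifts to a point $v\in V(\overline R)$. The fibre product of $V\to BG$ and $P\colon\Spec K\to BG$ is a smooth algebraic space over $K$. It has a $\overline K$-point over $v$, because $P_{\overline K}$ is trivial. Take an affine étale neighbourhood $Z$ of this point which admits an étale map $\pi\colon Z\to\bA^d_K$.

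The set $\Omega\subseteq Z(\overline K)$ of points whose image in $V(\overline K)$ belongs to $V(\overline R)$ is nonempty, and it is open for the valuation topology. By the implicit function theorem over henselian valued fields \cite[\S3.1]{GGM}, $\pi(\Omega)$ is open. So it contains a point with coordinates in $K^s$. As $\pi$ is étale, $\Omega$ contains a point defined over a finite separable extension $L/K$.

The image of this point in $V$ is defined over $S=L\cap\overline R$, the normalization of $R$ in $L$. The composite $\Spec S\to V\to BG$ is a torsor with generic fibre $P_L$.
\end{proof}

\subsection{Approximate points}

For the rest of this section, $(\Spec R,\Spec R^\circ)$ is a local pair of any dimension, $G$ is a finite flat $R$-group scheme, and $P=\Spec B$ is a $G$-torsor over $R^\circ$.

\begin{proposition}\label{approx}
Fix a presentation $B=R^\circ[T_1,\dots,T_r]/\fa$. There is a finite set $\Sigma\subseteq\fa$ with the following property. If $S$ is a cover of $R$ and $\theta\in(S^\circ)^r$ satisfies $g(\theta)\in\fm_S$ for all $g\in\Sigma$, then $P$ extends to $\Spec S$.
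\end{proposition}
\begin{proof}
Put $\Pi=R^\circ[T]$ and $\cH=\cO(G)$, and let $\delta\colon B\to B\otimes_R\cH$ be the coaction. As $B$ is projective over $R^\circ$, the quotient map $\Pi\to B$ has an $R^\circ$-linear section $\lambda$. Extend $(\lambda\otimes1)\circ\delta$ to a $\Pi$-linear map
\[
\Lambda\colon\Pi\otimes_{R^\circ}B\longrightarrow\Pi\otimes_R\cH .
\]
By coassociativity, $\Lambda$ is a map of $\cH$-comodules. Modulo $\fa$, it is the algebra isomorphism $B\otimes_{R^\circ}B\to B\otimes_R\cH$ which expresses that $P$ is a torsor. Its source and target are finite projective of the same rank. Hence it becomes bijective after inverting some $d\in1+\fa$.

Use $\Lambda$ to transport the algebra structure of $\Pi[1/d]\otimes B$ to the module $\Pi[1/d]\otimes\cH$. Fix an $R$-basis of $\cH$, and consider the structure constants of the new product and the coordinates of the new unit. Since $\Lambda$ is an algebra isomorphism modulo $\fa$, each of them has the form
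\[
\gamma+g/d^k,
\]
where $g\in\fa$ and $\gamma\in R$ is the corresponding constant for the original algebra $\cH$. Let $\Sigma$ consist of $d-1$ and these finitely many $g$.

Given $S$ and $\theta$ as in the statement, $d(\theta)$ is a unit of $S$. Evaluation at $\theta$ thus identifies the comodule $S^\circ\otimes B$ with $S^\circ\otimes\cH$. The constants of the transported algebra structure lie in $S$ and are congruent to those of $\cH$ modulo $\fm_S$. So the subcomodule $S\otimes\cH$ is a subalgebra for this structure.

Its spectrum $P'$ is a finite free $S$-scheme with a $G$-action. It extends $P_{S^\circ}$, and its closed fibre is the trivial torsor. By Nakayama's lemma, $P'\times_RG\to P'\times_SP'$ is an isomorphism. Hence $P'$ is a torsor.
\end{proof}

To construct approximate points, we need a presentation with as many equations as unknowns. This can be arranged at the cost of adding extra components to $P$.

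\begin{lemma}\label{equations}
There are a presentation $B=R^\circ[T_1,\dots,T_r]/\fa$ and elements $\psi_1,\dots,\psi_r,e\in\fa$ such that
\begin{enumerate}
\item $\psi_i$ is the sum of $T_i^{d_i}$, with $d_i\geq1$, and of terms of smaller total degree;
\item $(1-e)\fa\subseteq(\psi_1,\dots,\psi_r)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $G$ in $\Gamma=\mathrm{GL}_{n,R}$ by the regular representation, and put $\nu=n^2$. The quotient $G\backslash\Gamma$ is affine, and $\Gamma\to G\backslash\Gamma$ is finite and faithfully flat \cite[Exp.~V, 4.1]{SGA3}. So $G\backslash\Gamma$ is smooth over $R$ of relative dimension $\nu$. As $R$ is local, the section given by the trivial coset has a free conormal module of rank $\nu$.

The $\Gamma$-torsor $E=P\times^G\Gamma$ is smooth and affine over $R^\circ$, and the action of $\Gamma$ gives $\Omega_{E/R^\circ}\cong\cO_E^\nu$. The preimage of the trivial coset under the natural map $E\to G\backslash\Gamma$ is $P$. Therefore the conormal module $\mathcal N$ of $P$ in $E$ is generated by $\nu$ elements.

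Choose a closed embedding $E\subseteq\bA^r_{R^\circ}$, with conormal module $\mathcal M$, and let $\fa$ be the ideal of $P$ in $\bA^r_{R^\circ}$. Smoothness gives $\mathcal M\oplus\cO_E^\nu\cong\cO_E^r$. The exact sequence
\[
\mathcal M|_P\to\fa/\fa^2\to\mathcal N\to0
\]
shows that $\fa/\fa^2$ is a quotient of $\mathcal M|_P\oplus B^\nu\cong B^r$. Let $\psi_1,\dots,\psi_r\in\fa$ generate it.

Since $B$ is finite, $\fa$ contains a monic polynomial $h_i(T_i)$ for each $i$. Adding a large power of $h_i$ to $\psi_i$ achieves (1) without changing $\psi_i$ modulo $\fa^2$. Finally, Nakayama's lemma applied to $\fa/(\psi_1,\dots,\psi_r)$ gives (2).
\end{proof}

\subsection{Finite flat group schemes}

\begin{theorem}\label{local}
Over a local pair, every torsor under a finite flat $R$-group scheme étale extends.
\end{theorem}

If $I=(t)$, one can use the equations $\psi_i(T)^p=t^mT_i$ with $m$ large. In general, $I$ contains no unit of $R^\circ$. The auxiliary variables $w_{ij}$ below compensate for this.

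\begin{proof}
Take $\fa$, $\psi_i$ and $e$ from Lemma \ref{equations}, and $\Sigma$ from Proposition \ref{approx}. Put
\[
\Sigma'=(1-e)\cdot(\Sigma\cup\{e\}),
\]
and write each $g\in\Sigma'$ as $g=\sum_ia_{g,i}\psi_i$ with $a_{g,i}\in R^\circ[T]$. Let $D\geq0$ bound the degrees of the $a_{g,i}$. Using Lemma \ref{growth}, we make the following choices in order. The bounds are to hold in all valued fields over $R$.
\begin{itemize}
\item Choose $c\geq1$ such that all coefficients of the $\psi_i$ and the $a_{g,i}$ have absolute value at most $\rho^c$. Put $m=1+p(c+cD+1)$.
\item Write $1=\sum_ju_jf_j$ with $u_j\in I^m$ and $f_j\in R^\circ$.
\item Choose $c'\geq1$ with $|f_j|\leq\rho^{c'}$ for all $j$, and a power $q$ of $p$ with $q\geq c+c'$.
\end{itemize}

\emph{Step 1: the perturbed system.} With a parameter $s$, consider the following equations in the unknowns $T_i$ and $w_{ij}$:
\begin{equation}\label{system}
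\psi_i(T)^p=s\sum_ju_jw_{ij},\qquad w_{ij}^q+w_{ij}=f_jT_i .
\end{equation}
By Lemma \ref{monic}, they define a finite free $R^\circ[s]$-algebra $C$. We claim that $C_1=C/(s-1)$ is étale over $R^\circ$. In $\Omega_{C_1/R^\circ}$, the equations give $\sum_ju_j\,dw_{ij}=0$ and $dw_{ij}=f_j\,dT_i$. Since $\sum_ju_jf_j=1$, we get $dT_i=0$, and then $dw_{ij}=0$. This proves the claim.

\emph{Step 2: the estimate.} Consider a solution of \eqref{system} in a valued field over $R$, with $|s|\leq1$. We claim that
\begin{equation}\label{estimate}
|g(T)|\leq\rho^{-1}\qquad\text{for all }g\in\Sigma' .
\end{equation}
Let $\tau=\max_i|T_i|$. The second equation gives
\[
|w_{ij}|\leq\max\bigl(1,(\rho^{c'}\tau)^{1/q}\bigr).
\]
Suppose that $\tau>\rho^c$, and choose $i$ with $|T_i|=\tau$. The leading term of $\psi_i$ then dominates the others, so $|\psi_i(T)|=\tau^{d_i}\geq\tau$. The first equation gives
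\[
\tau^p\leq\rho^{-m}(\rho^{c'}\tau)^{1/q}\leq\tau^{1/q},
\]
which is impossible since $\tau>1$.

Hence $\tau\leq\rho^c$, and so $|w_{ij}|\leq\rho$. The first equation now yields
\[
|\psi_i(T)|\leq\rho^{(1-m)/p}=\rho^{-(c+cD+1)} .
\]
Together with $|a_{g,i}(T)|\leq\rho^{c+cD}$, this proves \eqref{estimate}.

\emph{Step 3: choosing a component.} We need a solution near $P$, where $e=0$, as opposed to the extra components, where $e=1$. Let $K$ be the fraction field of $R$. Give it the absolute value attached to a height one prime $\fp\supseteq I$, so that $\rho>1$, and extend it to $\overline K$.

Let $\chi(s,Z)\in R^\circ[s][Z]$ be the characteristic polynomial of multiplication by $e$ on $C$. After any base change to an algebraically closed field, its roots are the values of $e$ at the solutions of \eqref{system}.

Equip $K(s)$ with the Gauss absolute value and extend it to an algebraic closure. By \eqref{estimate}, every root $z$ of $\chi$ there satisfies $|z(1-z)|<1$. It follows that $\chi\in R_\fp[s][Z]$ and that
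\[
\chi(s,Z)\equiv Z^a(Z-1)^b\pmod{\fp R_\fp}
\]
for some integers $a,b\geq0$. At $s=0$, any $\overline K$-point of $P$ can be completed to a solution of \eqref{system}, and $e$ vanishes on it. So $\chi(0,0)=0$, which forces $a>0$. Consequently $|\chi(1,0)|<1$, and there is an $R^\circ$-homomorphism $C_1\to\overline K$ under which $|e|<1$.

\emph{Step 4: conclusion.} This homomorphism embeds a connected factor of $C_1$ in $\overline K$. By Step 1, that factor is $S^\circ$ for a cover $S$ of $R$. Let $\theta\in(S^\circ)^r$ be the image of $T$. By \eqref{estimate} and Lemma \ref{growth}(3), we have $g(\theta)\in\fm_S$ for all $g\in\Sigma'$.

In particular $e(\theta)-e(\theta)^2\in S$, so $e(\theta)\in S$ by normality. The absolute value of Step 3 is at most $1$ on $S$, and $|e(\theta)|<1$, so $e(\theta)$ is not a unit. As $S$ is local, $1-e(\theta)$ is a unit. Therefore $g(\theta)\in\fm_S$ for all $g\in\Sigma$, and Proposition \ref{approx} applies.
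\end{proof}

\section{Étale extending torsors in dimension one}\label{s3}

\begin{theorem}\label{dimone}
Let $(X,X^\circ)$ be a pair with $\dim X=1$ and $X^\circ$ affine, and let $G$ be a flat $X$-group scheme of finite type. Every $G$-torsor $P$ over $X^\circ$ étale extends to $X$.
\end{theorem}
\begin{proof}
Let $x$ be a boundary point and $R=\cO^h_{X,x}$. By Proposition \ref{dvr}, $P$ extends to a cover of $R$. By Theorem \ref{globalize}, it then extends to $(Y_x)_R$ for some cover $Y_x\to X$. Let $Y$ be a cover dominating the finitely many $Y_x$. Then $P$ extends to the henselization of $Y$ at each of its boundary points. By Lemma \ref{glueone}, it extends to $Y$.
\end{proof}

For connected affine algebraic groups over curves, one equation describes the cover.

\begin{proposition}\label{explicit}
Let $X/F$ be a normal curve and $X^\circ\subsetneq X$ a nonempty open set. Let $G$ be a connected affine algebraic group, choose $h\geq1$ with $G/G_h$ smooth, and put $q=p^h$. For every $G$-torsor $P$ over $X^\circ$ there is an integer $M$ with the following property. If $f\in\cO(X^\circ)$ has, at each boundary point, a pole whose order is prime to $p$ and at least $M$, then $P$ extends to the cover
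\[
y^q-y=f .
\]
This cover is Galois with group $(\mathbb Z/p\mathbb Z)^h$ and is totally ramified at every boundary point.
\end{proposition}

Such functions $f$ exist by Riemann--Roch; see \cite[Lemma 4.1]{Bas}.

\begin{proof}
Torsors under a smooth connected affine $F$-group are trivial over $F(X)$. For the reductive quotient this is the theorem of Steinberg and Borel--Springer \cite[8.6]{BS}, and the unipotent radical is split. Applying this to $G/G_h$, we see that the generic fibre of $P$ is induced from a $G_h$-torsor $P'$.

Fix a boundary point $x$, and let $K$ be the fraction field of $\cO^h_{X,x}$. We have $|y|^q=|f|$, so $L=K(y)$ is totally ramified of degree $q$. This proves the last assertion. By Lemma \ref{glueone}, it remains to show that $P'$ extends to the valuation ring of $L$ when the pole of $f$ at $x$ is large enough.

Embed $P'_K$ in $\bA^r_K$. By Lemma \ref{root}, it has a point $\theta$ with coordinates in $K^{1/q}$. Since $[K:K^p]=p$ and $f\notin K^p$, we can write
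\[
\theta_k^q=\sum_{j=0}^{q-1}c_{kj}^qf^j,\qquad c_{kj}\in K .
\]
The nonzero summands have distinct valuations modulo $q$, so each has absolute value at most $|\theta_k|^q$. Put $\theta_k'=\sum_jc_{kj}y^j\in L$. From $y^q=f(1+y/f)$ we get
\[
|\theta_k'-\theta_k|^q=\Bigl|\sum_jc_{kj}^qf^j\bigl((1+y/f)^j-1\bigr)\Bigr|\leq|\theta_k|^q\,|f|^{\frac1q-1}.
\]
This bound tends to $0$ as the order of the pole grows. The set $\Sigma$ given by Proposition \ref{approx} for $P'_K$ does not depend on $f$, and its elements vanish at $\theta$. So $|g(\theta')|<1$ for all $g\in\Sigma$ once the order is large, and the proposition applies.
\end{proof}

\begin{remark}
As a bound in terms of $h$, the degree $p^h$ is optimal. View $T^q=t$ as a torsor under $\mu_q$ or $\alpha_q$ over $\Gm\subseteq\bP^1$. If it extends to a valuation ring $\cO_L$ above $\infty$, then $t\in\cO_L^\times\cdot L^q$ or $t\in\cO_L+L^q$, respectively. In both cases $q$ divides the ramification index.
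\end{remark}

\section{Étale extending torsors in higher dimension}\label{s4}

\subsection{Finite group schemes}

We state the result for an exact sequence, in the manner of \cite[Proposition 4.3]{Bas}. Theorem B is the case $H=1$.

\begin{theorem}\label{finite}
Let $(X,X^\circ)$ be a pair with $X^\circ$ affine. Let
\[
1\to N\to G\to H\to1
\]
be an exact sequence of $X$-group schemes with $N$ finite flat and $H$ smooth. Let $P$ be a $G$-torsor over $X^\circ$. If the $H$-torsor $P/N$ étale extends to $X$, then so does $P$. In particular, every torsor under a finite flat $X$-group scheme étale extends.
\end{theorem}
\begin{proof}
After replacing $X$ by a cover, we may assume that $P/N$ extends to an $H$-torsor $Q$ over $X$. Then $P$ is a lifting of $Q$ over $X^\circ$.

Let $x$ be a boundary point and $R=\cO^{sh}_{X,x}$. As $H$ is smooth, $Q$ has a section over $R$. Taking the fibre over this section identifies liftings of $Q$ over $R$-schemes with $N$-torsors. By Theorem \ref{local}, the lifting $P$ extends to a cover of $R$. By Theorem \ref{globalize}, it extends to $(Y_x)_R$ for some cover $Y_x\to X$. We conclude by Lemma \ref{gluefinite}.
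\end{proof}

\subsection{Algebraic groups}

We first show that a torus always produces an obstruction, even if the cover may ramify everywhere.

\begin{proposition}\label{torus}
Let $G$ be an algebraic group with a subgroup $\Gm\subseteq G$, and let $n\geq\dim G$. Let $X$ be the normal affine variety of square matrices of size $n+1$ and rank at most $1$, and let $X^\circ$ be the smooth affine open set where the trace is nonzero. Let $L$ be the line bundle on $X^\circ$ whose fibre at a matrix is its image, and let $P$ be the $G$-torsor induced from $L$. Then there is no finite surjective morphism $Y\to X$ such that $P$ extends to $Y$.
\end{proposition}
\begin{proof}
Suppose that such a $Y$ exists; we may take it to be integral. Every fppf covering has a quasi-finite flat refinement \cite[17.16.2]{EGA}. Trivializing the extended torsor near a point above $0\in X$, we find a variety $W$, a dominant quasi-finite morphism $W\to X$ and a point $w\in W$ above $0$, such that $P$ is trivial over $W^\circ$. Since $X$ is normal, $W\to X$ is universally open \cite[14.4.4]{EGA}.

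Let $Z\subseteq X$ be the locus of trace $1$. The map $Z\to\bP^n$ sending a matrix to its image is a torsor under a vector bundle, and $L|_Z$ is the pullback of $\cO(-1)$. By homotopy invariance, $c_1(L)^n\cap[Z]$ has infinite order in the Chow group of $Z$.

Consider the map $\bA^1\times Z\to X$ given by $(t,z)\mapsto tz$. Let $M$ be an irreducible component of $W\times_X(\bA^1\times Z)$ containing $\{w\}\times Z$, with its reduced structure. By universal openness, $t$ is not identically zero on $M$. It defines a principal divisor $M_0$ with complement $M^\circ$, and $\{w\}\times Z$ is set-theoretically a connected component of $M_0$. We extend $L$ from $M^\circ$ to $M$ by pulling it back from $Z$.

A trivialization of $P$ over $M^\circ$ gives a morphism $M^\circ\to(\Gm\backslash G)_{\mathrm{red}}$ under which $L$ is the pullback of a line bundle. The target is smooth of dimension less than $n$, so $c_1(L)^n\cap[M^\circ]=0$. Hence $c_1(L)^n\cap[M]$ comes from $M_0$. Intersection with the principal divisor $M_0$ kills all classes coming from $M_0$ \cite[Proposition 2.6]{Ful}. We obtain $c_1(L)^n\cap[M_0]=0$ in the Chow group of $M_0$.

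On the component $\{w\}\times Z$, this says that a positive multiple of $c_1(L)^n\cap[Z]$ vanishes, which is a contradiction.
\end{proof}

\begin{theorem}\label{classification}
For an algebraic group $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has no subgroup isomorphic to $\Gm$.
\item For every normal variety $X/F$ and every nonempty smooth affine open set $X^\circ$, every $G$-torsor over $X^\circ$ étale extends to $X$.
\end{enumerate}
If $G$ is affine and satisfies (1), the conclusion of (2) holds for all nonempty affine open sets $X^\circ$.
\end{theorem}
\begin{proof}
Proposition \ref{torus} shows that (2) implies (1). Assume (1), and let $P$ be a $G$-torsor over an affine open set $X^\circ$. After passing to a cover which trivializes the induced $\pi_0(G)$-torsor, we may reduce the structure group and assume that $G$ is connected.

Suppose first that $G$ is affine. The smooth connected affine group $G_{\mathrm{red}}$ has no nontrivial torus, so it is unipotent. For large $h$, the group $G/G_h$ is smooth and is a quotient of $G_{\mathrm{red}}$. It is therefore an iterated extension of copies of $\Ga$. As $X^\circ$ is affine, $P/G_h$ is trivial, and Theorem \ref{finite} applies.

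Now let $G$ be arbitrary and $X^\circ$ smooth. Chevalley's structure theorem, applied to $G/G_h$, gives a surjection $G\to\mathcal A$ with affine kernel onto an abelian variety. Rational maps from smooth varieties to $\mathcal A$ are morphisms \cite[4.4, Theorem 1]{BLR}. So on the small étale site of $X^\circ$, the sheaf $\mathcal A$ is the direct image of its restriction to the generic point. It follows that $H^1(X^\circ,\mathcal A)$ embeds in the torsion group $H^1(F(X),\mathcal A)$.

Let $n\geq1$ kill the class of the $\mathcal A$-torsor induced by $P$. Then $P$ reduces to the kernel of the composite $G\to\mathcal A\xrightarrow{n}\mathcal A$. This kernel is affine and satisfies (1), so we are back in the first case.
\end{proof}

For connected affine groups, we can again control the Galois group.

\begin{proposition}\label{abelian}
Let $G$ be a connected affine algebraic group with no subgroup $\Gm$. Let $X/F$ be a normal variety and $X^\circ=\Spec A$ a nonempty affine open set. Every $G$-torsor $P$ over $X^\circ$ extends to a Galois cover whose group is an elementary abelian $p$-group.
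\end{proposition}
\begin{proof}
We saw above that $P/G_h$ is trivial for large $h$, so we may assume that $G=G_h$. Embed $P$ in $\bA^r_A$. By Lemma \ref{root}, it has a point $\theta$ with coordinates in $A^{1/p^h}$.

Let $x$ be a boundary point, put $R=\cO^{sh}_{X,x}$, and take $\Sigma$ from Proposition \ref{approx}. We work in algebraically closed valued fields over $R$. Each $g\in\Sigma$ vanishes at $\theta$, and its Taylor coefficients at $\theta$ lie in $(R^\circ)^{1/p^h}$. These coefficients are bounded by $\rho^c$ for some integer $c\geq1$. Thus
\begin{equation}\label{taylor}
\max_k|\theta_k'-\theta_k|\leq\rho^{-c-1}\quad\Longrightarrow\quad|g(\theta')|\leq\rho^{-1}\ \text{ for all }g\in\Sigma .
\end{equation}

By \eqref{span}, we can write $1=\sum_ju_jf_j$ with $u_j\in I^{c+2}$ and $f_j\in A$. Choose $c'\geq1$ with $|f_j\theta_k|\leq\rho^{c'}$ for all $j,k$, and a power $q>\max(p^h,c')$ of $p$. The equations
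\[
y_{jk}^q-y_{jk}=(f_j\theta_k)^q
\]
have coefficients in $A$. Their splitting field defines a Galois cover $Y_x$ whose group is an elementary abelian $p$-group.

We have $|y_{jk}|\leq\rho^{c'}$, and hence $|y_{jk}-f_j\theta_k|=|y_{jk}|^{1/q}\leq\rho$. So $\theta_k'=\sum_ju_jy_{jk}$ satisfies the hypothesis of \eqref{taylor}. By Lemma \ref{growth}(3) and Proposition \ref{approx}, $P$ extends to every component of $(Y_x)_R$. By Lemma \ref{gluefinite}, it extends to a compositum of finitely many $Y_x$.
\end{proof}

When $X$ itself is smooth, tori inside connected solvable groups cause no trouble.

\begin{corollary}
Let $X/F$ be a smooth variety and $X^\circ$ a nonempty affine open set. Let $G$ be a connected affine algebraic group with $G_{\mathrm{red}}$ solvable. Then every $G$-torsor over $X^\circ$ étale extends to $X$.
\end{corollary}
\begin{proof}
By Theorem \ref{finite}, we may replace $G$ by a smooth quotient $G/G_h$. Then $G=U\rtimes T$, where $T$ is a torus and $U$ is filtered by normal subgroups of $G$ with quotients $\Ga$, on which $G$ acts through characters. Line bundles on $X^\circ$ have vanishing $H^1$, so every $G$-torsor over $X^\circ$ is induced from $T$. Finally, line bundles on $X^\circ$ extend to the smooth variety $X$.
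\end{proof}

\subsection{Two counterexamples}

Smoothness of $X$ does not make Theorem \ref{dimone} valid in higher dimension.

\begin{example}\label{smoothexample}
Let $X=\bA^4$ be the space of $2\times2$ matrices, and let $X^\circ$ be the affine open set of matrices with distinct eigenvalues. Let $G\subseteq\mathrm{SL}_2$ be the one-dimensional group of monomial matrices. The pairs $(a,g)\in X^\circ\times\mathrm{SL}_2$ with $g^{-1}ag$ diagonal form a $G$-torsor over $X^\circ$. Its restriction to the matrices of rank at most $1$ is the torsor of Proposition \ref{torus} for $n=1$: the reduction to $\Gm$ is obtained by asking the first column of $g$ to span the image of $a$. So this torsor does not étale extend to $X$.
\end{example}

We do not know whether such an example exists with $X$ smooth, $X^\circ$ affine and $G$ connected. Our last result shows that the affineness of $X^\circ$ cannot be dropped from Theorem \ref{finite}, even when $X$ is a smooth projective surface and the boundary is a smooth divisor.

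\begin{proposition}\label{nonaffine}
Let $E/F$ be a supersingular elliptic curve, $X=E\times\bP^1$ and $X^\circ=E\times\bA^1$. There is an $\alpha_p$-torsor over $X^\circ$ which does not étale extend to $X$.
\end{proposition}
\begin{proof}
Let $t$ be the coordinate on $\bA^1$, and let $\eta$ span $H^1(E,\cO_E)$. Frobenius kills $\eta$, so it kills $t\eta\in H^1(X^\circ,\cO)$. Hence $t\eta$ is the class of the $\Ga$-torsor induced by some $\alpha_p$-torsor $P$.

Suppose that $P$ étale extends. Since $E$ is proper, the étale fundamental group of $X^\circ$ is the product of those of $E$ and $\bA^1$ \cite[Exp.~X, 1.7]{SGA1}. So $P$ extends to a cover $E'\times C$, where $E'\to E$ is finite étale and $C$ is a cover of $(\bP^1,\bA^1)$. As $E$ is supersingular, the degree of $E'\to E$ is prime to $p$. The pullback $\eta'$ of $\eta$ is therefore nonzero, by the trace map.

By the Künneth formula, the image of
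\[
H^1(E'\times C,\cO)\longrightarrow H^1(E'\times C^\circ,\cO)=\cO(C^\circ)\,\eta'
\]
is $F\eta'$. This image does not contain $t\eta'$. So the induced $\Ga$-torsor does not extend to $E'\times C$, which is a contradiction.
\end{proof}

\section{Consequences for the Nori fundamental group}\label{s5}

Let $X/F$ be a normal variety, $X^\circ\subseteq X$ a nonempty open set, and $x\in X^\circ(F)$. Consider the triples $(G,P,z)$, where $G$ is a finite $F$-group scheme, $P$ is a $G$-torsor over $X^\circ$, and $z\in P(F)$ lies over $x$. Nori's group scheme $\pi^N(X^\circ,x)$ is the limit of the groups $G$ over the cofiltered category of these triples \cite[Chapter II]{Nor}.

The triples for which $P$ étale extends to $X$ form a cofiltered full subcategory. The limit over this subcategory is the quotient $\pi^n(X^\circ,x)$; see \cite[\S5]{Bas}.

\begin{theorem}\label{nori}
If $X^\circ$ is affine, or if $X$ is a curve, then
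\[
\pi^N(X^\circ,x)\twoheadrightarrow\pi^n(X^\circ,x)
\]
is an isomorphism. For the pair of Proposition \ref{nonaffine}, this map does not induce an isomorphism on maximal pro-unipotent quotients.
\end{theorem}
\begin{proof}
If $X^\circ$ is affine, the two categories of triples coincide by Theorem \ref{finite}. If $X$ is a curve and $X^\circ$ is not affine, then $X^\circ=X$ and they coincide trivially.

For the last assertion, choose a point over $x$ on the torsor $P$ of Proposition \ref{nonaffine}. This gives a homomorphism $\pi^N(X^\circ,x)\to\alpha_p$. If it factored through $\pi^n(X^\circ,x)$, it would factor through the group of some triple in the subcategory. Then $P$ would be induced from a torsor that étale extends, and so $P$ itself would étale extend.
\end{proof}

\begin{remark}
For projective $X$, the group $\pi^n(X^\circ,x)$ was first defined in Tannakian terms, using equivariant essentially finite vector bundles on Galois covers of $X$ \cite[Definition 3.3 and Proposition 3.5]{BKP22}. Theorem \ref{nori} shows that this construction recovers the whole Nori fundamental group scheme of a normal affine variety. In particular, for such a variety it does not depend on the compactification.
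\end{remark}

\end{document}
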